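# Serrin-type blowup criteria for heat-conducting compressible Navier–Stokes and MHD flows without an upper bound on the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that a strong solution of the three-dimensional compressible, heat-conducting MHD system continues as long as the density is bounded and the velocity satisfies Serrin's condition. We replace boundedness of the density by integrability. A finite space-time Lebesgue norm suffices for subcritical Serrin exponents, and exponential integrability suffices for critical ones. Vacuum and all physical viscosities are allowed. We also prove two criteria in which the Serrin norm carries the density weight dictated by scaling.

## 1. Introduction

### 1.1 Setting

Write $\dot z=z_t+u\cdot\nabla z$. We study
$$
\begin{aligned}
&\dot\rho=-\rho\operatorname{div}u, &&\rho\dot u=\mathcal Lu-\nabla P+\operatorname{div}\mathbb T,\\
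&c_v\rho\dot\theta=\kappa\Delta\theta+Q,\qquad &&\dot H=\nu\Delta H+H\cdot\nabla u-H\operatorname{div}u,\quad \operatorname{div}H=0,
\end{aligned}\tag{1.1}
$$
where
$$
P=R\rho\theta,\qquad \mathbb S=\mu(\nabla u+\nabla u^{\rm tr})+\lambda(\operatorname{div}u)\mathbb I,\qquad \mathcal Lu=\operatorname{div}\mathbb S,
$$
$$
\mathbb T=H\otimes H-\tfrac12|H|^2\mathbb I,\qquad Q=\mathbb S:\nabla u-P\operatorname{div}u+\nu|\operatorname{curl}H|^2 .
$$
The constants $\mu,\kappa,\nu,c_v,R$ are positive, and $2\mu+3\lambda\ge0$. The case $H\equiv0$ is the full compressible Navier–Stokes system.

As in [HL], we consider two domains:

- $\Omega=\mathbb R^3$, with $(\rho,u,\theta,H)\to(\tilde\rho,0,0,0)$ at infinity and $\tilde\rho\ge0$;
- a bounded smooth domain $\Omega$, with $u=H=0$ and $\partial_n\theta=0$ on $\partial\Omega$.

The initial data are those of [HL, Theorem 1.1], with $\rho_0\not\equiv0$. In particular, $\rho_0|u_0|^4+\rho_0\theta_0^2\in L^1$.

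Throughout, $T<\infty$ and $(\rho,u,\theta,H)$ is a strong solution on $[0,T)$ in the sense of [HL]. Thus $\rho,\theta\geq0$, and for some $p_0>3$ the following hold on each compact subinterval of $[0,T)$:
$$
\begin{gathered}
\rho-\tilde\rho\in C_t(W^{1,2}\cap W^{1,p_0}),\quad \rho_t\in C_t(L^2\cap L^{p_0}),\quad (u,\theta)\in C_tL^6,\quad H\in C_tL^2,\\
\nabla(u,\theta,H)\in C_tW^{1,2},\qquad \nabla^2(u,\theta,H)\in L^2_tL^{p_0},\\
\nabla(u_t,\theta_t,H_t)\in L^2_tL^2,\qquad (\sqrt\rho u_t,\sqrt\rho\theta_t,H_t)\in L^\infty_tL^2 .
\end{gathered}
$$
We say that the solution *continues* if it extends as a strong solution beyond $T$.

Put $E=c_v\theta+|u|^2/2$. The data have *finite energy* if $\rho_0E_0\in L^1$. This is automatic if $\rho_0\in L^1$, and hence in bounded domains.

### 1.2 Known results

Serrin's exponents are
$$
\frac2s+\frac3r\le1,\qquad 3<r\le\infty. \tag{1.2}
$$

**Theorem HL** (Huang–Li [HL, Theorem 1.1]). *If $\rho\in L^\infty((0,T)\times\Omega)$ and $u\in L^s(0,T;L^r)$ with (1.2), then the solution continues.*

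Later work, for $H\equiv0$, weakened or replaced the hypothesis on $u$.

- Wang, Wei, Wu and Ye [WWWY] allow anisotropic norms, or a small $L^{s,\infty}_tL^{r,\infty}_x$ norm, on $\mathbb R^3$.
- Feireisl, Wen and Zhu [FWZ] use a Serrin condition on $\theta$ instead.
- Xie, Xu and Zhang [XXZ] allow weak Lebesgue spaces in $x$, for either $u$ or $\theta$. They also treat slip boundaries and positive far-field temperature.

All these criteria assume $\rho\in L^\infty_{t,x}$.

For *barotropic* flow with subcritical Serrin exponents, it suffices that $\rho\in L^\infty_tL^q_x$ for a large finite $q$; see Wang [W] and [XXZ]. Choe and Yang [CY] use an integral norm of the density for heat-conducting flow as well. However, they assume bounds on derivatives, such as $\operatorname{div}u$, in place of Serrin's condition. I know of no Serrin criterion for heat-conducting flow that allows an unbounded density.

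Finite-time implosion for the full system was recently announced in [I].

### 1.3 New results

Let $L^r_w$ be weak $L^r$, with quasinorm $\|\cdot\|_{r,w}$ and $L^\infty_w=L^\infty$. Fix any $k\ge0$ and set
$$
N_q=\|(\rho-k)_+\|_{L^q((0,T)\times\Omega)} .
$$
For bounded domains only, we also use the condition
$$
\int_0^T\|\rho(t)\|_{L^\infty}\,dt<\infty. \tag{1.3}
$$

**Theorem 1.** *Let $u\in L^s(0,T;L^r_w)$ with (1.2). If $\Omega$ is bounded, assume (1.3). Then the solution continues under either of the following conditions.*

**(a)** *The data have finite energy, and $N_q<\infty$ for some finite $q\geq 1$ with*
$$
\frac2s+\frac3r+\frac{2000}q\le1 .
$$

**(b)** *With $\beta=\frac{r+3}{r-3}$ (and $\beta=1$ if $r=\infty$),*
$$
\liminf_{q\to\infty}q^{-1/\beta}N_q<\infty .
$$

Condition (b) holds whenever $\iint_{\{\rho>k\}}\exp(c\rho^\beta)\,dx\,dt<\infty$ for some $c>0$. A bounded density satisfies (b) and (1.3) trivially. So (b) contains Theorem HL, for both domains and all exponents. Part (a) reduces the density hypothesis to a finite Lebesgue norm for every subcritical pair $(s,r)$.

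For $H\equiv0$, the system has the two-parameter symmetry
$$
(\rho,u,\theta)\mapsto(ab^{-1}\rho,\;bu,\;b^2\theta)(ax,abt),\qquad a,b>0. \tag{1.4}
$$
When $2/s+3/r=1$, the $L^s_tL^r_x$ norm of $\rho^{1-1/s}u$ is invariant under the whole group. The next two theorems use exactly this weight.

**Theorem 2.** *Let $\Omega=\mathbb R^3$, $2/s+3/r=1$ and $3<r\le\infty$. Put $\bar\rho(t)=\max\{1,\sup_{\tau\le t}\|\rho(\tau)\|_{L^\infty}\}$. The solution of (1.1) continues if*
$$
\int_0^T\Big(\bar\rho^{\,5}+\bar\rho^{\,s-1}\|u\|_{r,w}^s\Big)dt<\infty .
$$

**Theorem 3.** *Let $H\equiv0$, $\lambda\le8\mu$, $2/s+3/r=1$ and $3<r\le\infty$. Assume finite energy and $N_{8000}<\infty$, and assume (1.3) if $\Omega$ is bounded. The solution continues if*
$$
\rho^{1-1/s}\min\{|u|,\sqrt\theta\}\in L^s(0,T;L^r_w).
$$

The numbers $2000$, $8000$ and $5$ are not claimed to be optimal. The variants in [WWWY], and the additional boundary and far-field conditions in [XXZ], are not treated here.

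**Method.** We cut the density at a height $M$ that depends on a high norm $B$ of the solution. Integrability makes the part above $M$ so small that its contribution is bounded, even when estimated using $B$. For the part below $M$, we prove a first-order estimate with the scaling-correct dependence on $M$. We then bound $B$ *polynomially* by $M$ and the first-order quantities, which closes the argument.

Testing with $E$ comes from [HL], and the Lamé decomposition comes from [SWZ]. Estimates for material derivatives go back to Hoff [H]. Section 6 uses a form of the commutator identity of Lions [L] and Desjardins [D].

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. Constants $C,c$ may depend on the data, $\Omega$, $T$, the norms assumed finite, and the solution on $[0,T/2]$. They never depend on $t<T$ or on the cutoff $M$. In case (b) they do not depend on $q$.

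Let $D^1_0=\{z\in L^6:\nabla z\in L^2,\ z|_{\partial\Omega}=0\}$ and
$$
a(y,z)=\int\mu\nabla y:\nabla z+(\mu+\lambda)\operatorname{div}y\operatorname{div}z .
$$
We use the standard estimates for the Lamé operator with zero boundary or far-field values:
$$
\|\nabla\mathcal L^{-1}\operatorname{div}F\|_p\le C\|F\|_p,\qquad \|\nabla^2\mathcal L^{-1}F\|_p\le C\|F\|_p\qquad(1<p<\infty).
$$

We also need two elementary inequalities. For $3<r\le\infty$,
$$
\|\phi z\|\le C\|\phi\|_{r,w}\|z\|^{1-3/r}\|z\|_6^{3/r}. \tag{2.1}
$$
For finite $r$, this follows by optimizing $\|\phi z\|\le m\|z\|+\|\phi1_{\{|\phi|>m\}}\|_3\|z\|_6$ in $m$.

If $|z|\le z_1+z_2$ with $z_i\ge0$, and $2\le p\le6$, then
$$
\|z\|_p\le\|z\|+\|z_1\|_6+\|z_2\|_p. \tag{2.2}
$$
This follows from $|z|\le\min(|z|,z_1)+z_2$ and interpolation.

Since $\sqrt\rho\dot E\in L^\infty_tL^2$ locally in time, the quantity
$$
X=\int\rho E^2
$$
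is finite on $[0,T)$, and $X'=2\int\rho E\dot E$.

**Lemma 4.** *If the data have finite energy, then $\sup_{t<T}\int\rho E\le C$. If $\Omega=\mathbb R^3$, or if $\Omega$ is bounded and (1.3) holds, then*
$$
\|E\|_6\le C(1+\|\nabla E\|),\quad \|\theta\|_6\le C(1+\|\nabla\theta\|),\quad \|\dot\theta\|_6\le C(\|\nabla\dot\theta\|+\|Q\|_1). \tag{2.3}
$$

*Proof.* The energy density $\mathcal E=\rho E+|H|^2/2$ satisfies $\mathcal E_t+\operatorname{div}\Phi=\kappa\Delta\theta$, where
$$
|\Phi|\le C(\rho E|u|+|u||\nabla u|+|H||\nabla H|+|u||H|^2).
$$
In a bounded domain, $\int\mathcal E$ is therefore conserved.

On $\mathbb R^3$, we have $\Phi\in L^\infty_tL^{3/2}$ locally in time. Let $\chi=\min(1,\ell/|x|)$. Then $\|\nabla\chi\|_3$ is independent of $\ell$, and $\int\nabla\theta\cdot\nabla\chi=\ell^{-1}\int_{|x|=\ell}\theta\ge0$. Testing with $(\chi-\epsilon)_+$ and letting $\epsilon\to0$ gives
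$$
\int\mathcal E(t)\chi\le\int\mathcal E(0)+C\int_0^t\|\Phi\|_{L^{3/2}(|x|>\ell)} .
$$
Letting $\ell\to\infty$ proves the energy bound.

On $\mathbb R^3$, (2.3) is Sobolev's inequality. In a bounded domain, every time-independent $z\in W^{1,2}$ satisfies
$$
\Big|\int(\rho(t)-\rho_0)z\Big|\le\|\nabla z\|\int_0^t\|\rho\|_\infty^{1/2}\|\sqrt\rho u\|\le C\|\nabla z\| .
$$
Poincaré's inequality with the fixed weight $\rho_0$ then gives $\|z\|_6\le C(\|\nabla z\|+|\int\rho(t)z|)$. Apply this to $E(t)$, $\theta(t)$ and $\dot\theta(t)$, using $c_v\int\rho\dot\theta=\int Q$. ∎

Note that $\beta+1=2r/(r-3)\le s$.

**Lemma 5.** *If $u\in L^s(0,T;L^r_w)$ with (1.2), then $\sup_{t<T}\|H\|_p\le C_p$ for $2\le p<\infty$. Moreover, $H\in L^{\beta+1}(0,T;L^r)$.*

*Proof.* As in [HL, Lemma 3.1], test $H_t-\nu\Delta H=\operatorname{curl}(u\times H)$ with $|H|^{p-2}H$. For $z=|H|^{p/2}$, using (2.1), we get
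$$
\frac d{dt}\|z\|^2+c\|\nabla z\|^2\le C\|uz\|^2\le\frac c2\|\nabla z\|^2+C\|u\|_{r,w}^{\beta+1}\|z\|^2 .
$$
Gronwall's inequality proves the first claim, and the second for $r<\infty$. For $r=\infty$, Duhamel's formula gives
$$
\|H(t)\|_\infty\le\|H_0\|_\infty+C\int_0^t(t-\tau)^{-3/4}\|u\|_\infty\|H\|_6\,d\tau .
$$
The right side is in $L^2(0,T)$ by Young's convolution inequality. ∎

In Sections 3–6, (2.3) and Lemma 5 are in force.

## 3. A first-order estimate with a density cutoff

Let $M=M(t)\ge1$ be nondecreasing and locally absolutely continuous. Put
$$
\rho^\flat=\min(\rho,M),\qquad \rho^\sharp=(\rho-M)_+,\qquad
\delta=\|\rho^\sharp\theta\|_6+\|\rho^\sharp\dot u\|+\|\rho^\sharp\dot\theta\| .
$$
Decompose $u=v+w$ in $D^1_0$, where
$$
\mathcal Lv=\operatorname{div}(P\mathbb I-\mathbb T),\qquad \mathcal Lw=\rho\dot u .
$$
Define
$$
b=|u|+|H|,\qquad f=|\nabla u|+|\nabla w|+P+|\nabla H|,\qquad U=\int\rho|\dot u|^2,
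$$
$$
A=1+\frac{a(w,w)}M+C_1X+C_2\|\nabla H\|^2,\qquad
\mathcal D=1+\frac UM+\|\nabla E\|^2+\|\Delta H\|^2+\|bf\|^2 .
$$
The constants $C_1,C_2\ge1$ are chosen below, independently of $M$.

**Proposition 6.** *At almost every time at which $\|\rho^\sharp\theta\|\le1$,*
$$
\|f\|^2\le CMA,\qquad \|f\|_6^2\le CM^2(\mathcal D+\delta^2), \tag{3.1}
$$
*and*
$$
A'+\tfrac12\mathcal D\le C(gA+\delta^2), \tag{3.2}
$$
*where*
$$
g=1+M^\beta\|u\|_{r,w}^{\beta+1}+\min\{M^2,\ M^\beta\|H\|_r^{\beta+1}\}.
$$

*Proof.* Splitting $\rho=\rho^\flat+\rho^\sharp$ gives
$$
\|P\|^2\le C(MX+1),\qquad \|P\|_6\le C(M\|E\|_6+\delta),\qquad \|\rho\dot u\|\le\sqrt{MU}+\delta. \tag{3.3}
$$
Elliptic estimates and Lemma 5 give, for $2\le p\le6$,
$$
\|\nabla v\|_p\le C(\|P\|_p+1),\quad \|\nabla w\|_6+\|\nabla^2w\|\le C\|\rho\dot u\|,\quad \|\nabla H\|_6\le C\|\Delta H\|. \tag{3.4}
$$
Together with (2.3), these prove (3.1).

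*The magnetic field.* Since $|H_t-\nu\Delta H|\le Cbf$,
$$
\frac d{dt}\|\nabla H\|^2+\nu\|\Delta H\|^2\le C\|bf\|^2,\qquad \|H_t\|\le C(\|\Delta H\|+\|bf\|). \tag{3.5}
$$

*The energy.* We have $\rho\dot E=\operatorname{div}j+h$, with
$$
j=\kappa\nabla\theta+\mathbb Su-Pu,\qquad h=u\cdot\operatorname{div}\mathbb T+\nu|\operatorname{curl}H|^2 .
$$
Here $j\cdot n=0$ on $\partial\Omega$, and $|j-\frac\kappa{c_v}\nabla E|\le Cbf$. The Gagliardo–Nirenberg inequality $\|\nabla H\|_{12/5}^2\le C\|H\|_3\|\Delta H\|$ yields
$$
\|h\|_{6/5}\le C\|H\|_3(\|bf\|+\|\Delta H\|)\le C(\|bf\|+\|\Delta H\|).
$$
Testing with $E$ and using (2.3), we obtain
$$
X'+\frac\kappa{c_v}\|\nabla E\|^2\le C(1+\|\Delta H\|^2+\|bf\|^2). \tag{3.6}
$$

*The velocity.* We have $a(v,z)=\int(P\mathbb I-\mathbb T):\nabla z$. Hence the identity $\frac12\frac d{dt}a(w,w)=a(w,u_t)-a(w,v_t)$ becomes
$$
\frac12\frac d{dt}a(w,w)+U=\int\rho\dot u\cdot(u\cdot\nabla u)-\int P_t\operatorname{div}w+\int\mathbb T_t:\nabla w .
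$$
Substitute
$$
P_t=\frac R{c_v}(\operatorname{div}j+h-\rho\dot u\cdot u)-\operatorname{div}(Pu)
$$
and integrate the two divergences by parts. There are no boundary terms. The right side is then at most
$$
C\|\rho\dot u\|\|bf\|+C(\|j\|+\|Pu\|)\|\nabla^2w\|+C(\|h\|_{6/5}+\|H\|_3\|H_t\|)\|\nabla w\|_6 .
$$
By (3.4) and (3.5), this is at most $C\|\rho\dot u\|(\|\nabla E\|+\|\Delta H\|+\|bf\|)$. Using (3.3) and $M'\ge0$, we get
$$
\frac d{dt}\frac{a(w,w)}M+\frac UM\le C(\|\nabla E\|^2+\|\Delta H\|^2+\|bf\|^2+\delta^2). \tag{3.7}
$$

*Combination.* Choose first $C_1$ and then $C_2$ large. Then (3.5)–(3.7) give
$$
A'+\mathcal D\le C(1+\|bf\|^2+\delta^2).
$$
By (2.1), (3.1) and Young's inequality, for any $\phi$ and any $\eta>0$,
$$
\|\phi f\|^2\le C\|\phi\|_{r,w}^2(MA)^{1-3/r}\big(M^2(\mathcal D+\delta^2)\big)^{3/r}
\le\eta(\mathcal D+\delta^2)+C_\eta M^\beta\|\phi\|_{r,w}^{\beta+1}A .
$$
Apply this to $\phi=|u|$ and $\phi=|H|$. For $|H|$ we may also take $9$ in place of $r$, which gives the coefficient $CM^2$. A small $\eta$ yields (3.2). ∎

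## 4. Polynomial bounds for higher norms

In Sections 4 and 5, $M$ is constant in time, and $M\ge M_0:=1+2k+\|\rho_0\|_\infty$. In particular, $\rho^\sharp(0)=0$, and $\rho^\sharp(t)$ has bounded support.

The function
$$
B(t)=1+\sup_{[0,t]}\big(\|\nabla u\|^2+\|\theta\|_6^2\big)+\int_0^t\big(\|\theta\|_\infty^2+\|\dot u\|_6^2+\|\dot\theta\|_6^2\big)
$$
is finite, continuous and nondecreasing on $[0,T)$. It does not involve $M$.

Call $M$ *admissible at $t$* if, throughout $[0,t]$,
$$
\|\rho^\sharp\|_3^2\le B(t)^{-1},\qquad \|\rho^\sharp\|_6^2\le B(t)^{-1},\qquad \|\rho^\sharp\|_{30}\le1 .
$$
Hölder's inequality then gives, on $[0,t]$,
$$
\|\rho^\sharp\|_p\le1\ \ (3\le p\le30),\qquad \|\rho^\sharp\theta\|\le1,\qquad \int_0^t\delta^2\le3. \tag{4.1}
$$
In particular, Proposition 6 applies on $[0,t]$.

Set
$$
V=\int\rho\dot\theta^2,\qquad K=1+U^{1/2}+\|\nabla\theta\|+\|\dot H\|,\qquad \Xi=|\nabla\dot u|+|\nabla\dot H|+\rho|\dot\theta|+f^2 .
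$$
Since $|Q|\le Cf^2$, the temperature equation gives
$$
\|\nabla\theta\|_6\le C\|\Delta\theta\|\le C\|\Xi\|. \tag{4.2}
$$

**Lemma 7.** *The following inequalities hold, with constants independent of $\sup\rho$:*
$$
\frac d{dt}\big(U+\|\dot H\|^2\big)+c\big(\|\nabla\dot u\|^2+\|\nabla\dot H\|^2\big)
\le C\big(1+\|\rho\dot\theta\|^2+\|f\|_4^4+(1+\|f\|^4)\|\dot H\|^2\big), \tag{4.3}
$$
$$
c_vV'+\kappa\|\nabla\dot\theta\|^2\le C\big(\|f\|_3^2\|\Xi\|^2+\|f\|^4\big). \tag{4.4}
$$

*Proof.* If a test function $\varphi$ is transported by the flow, then
$$
\frac d{dt}\int F\cdot\nabla\varphi=\int(\dot F+F\operatorname{div}u-F\cdot\nabla u)\cdot\nabla\varphi,\qquad
\frac d{dt}\int z\varphi=\int(\dot z+z\operatorname{div}u)\varphi .
$$
We use these formulas to differentiate the weak forms of the equations for $u$, $H$ and $\theta$. We then test with $\dot u$, $\dot H$ and $\dot\theta$, respectively.

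This is justified by mollifying in time in Lagrangian coordinates. Indeed, locally in time the flow is bi-Lipschitz, because $\nabla u\in L^2_tL^\infty$. The measure $\rho\,dx$ becomes time-independent. The differentiated fluxes lie in $L^2_tL^2$, and the differentiated sources lie in $L^2_tL^{6/5}$. Finally, $\dot u=\dot H=0$ on $\partial\Omega$, and the Neumann condition is built into the weak form for $\theta$.

We have $(\nabla z)^{\displaystyle\cdot}=\nabla\dot z+O(|\nabla u||\nabla z|)$ and $\dot P=R\rho\dot\theta-P\operatorname{div}u$. In particular, $|\dot Q+Q\operatorname{div}u|\le Cf\Xi$. The three tests therefore give
$$
\tfrac12U'+a(\dot u,\dot u)\le C\int\big(f^2+\rho|\dot\theta|+|H||\dot H|+|H|^2f\big)|\nabla\dot u|,
$$
$$
\tfrac12\tfrac d{dt}\|\dot H\|^2+\nu\|\nabla\dot H\|^2\le C\int\Big(f^2|\nabla\dot H|+f|\dot H|^2+|H||\dot H|\big(|\nabla\dot u|+f^2\big)\Big),
$$
$$
\tfrac{c_v}2V'+\kappa\|\nabla\dot\theta\|^2\le C\|f\|_3\big(\|\nabla\theta\|_6\|\nabla\dot\theta\|+\|\Xi\|\|\dot\theta\|_6\big).
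$$
Add the first two inequalities. Young's inequality, Lemma 5 and
$$
\int(f+|H|^2)|\dot H|^2\le C(1+\|f\|)\|\dot H\|^{1/2}\|\nabla\dot H\|^{3/2}
$$
then give (4.3). The third inequality, with (4.2) and (2.3), gives (4.4). ∎

For fixed $t<T$, define the finite quantities
$$
\Lambda=M+\sup_{[0,t]}A+\int_0^t\mathcal D,\qquad Y=\sup_{[0,t]}K^2+\int_0^t\|\Xi\|^2,
$$
$$
Z=1+\sup_{[0,t]}V+\int_0^t\big(\|\nabla\dot\theta\|^2+\|\dot\theta\|_6^2\big).
$$

**Proposition 8.** *If $M$ is admissible at $t$, then $B(t)+Y+Z\le C\Lambda^{37}$.*

*Proof.* **Step 1: bounds for $f$.** We have $\|\nabla\theta\|\le C(\|\nabla E\|+\|bf\|)$ and $\|\dot H\|\le C(\|\Delta H\|+\|bf\|)$. Thus $K^2\le CM\mathcal D$. With (3.1), this gives
$$
\|f\|\le C\Lambda,\qquad \int_0^tK^2\le C\Lambda^2. \tag{4.5}
$$
We claim that
$$
\|f\|_5\le C\Lambda K. \tag{4.6}
$$
By (2.2),
$$
\|P\|_5\le C\big(\|P\|+M\|\theta\|_6+\|\rho^\sharp\|_{30}\|\theta\|_6\big)\le C\Lambda K .
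$$
The same bound for $\nabla v$ follows from (3.4). Next, by Sobolev's inequality,
$$
\|\nabla\mathcal L^{-1}(\rho^\flat\dot u)\|_6\le C\sqrt{MU},\qquad
\|\nabla\mathcal L^{-1}(\rho^\sharp\dot u)\|_5\le C\|\rho^\sharp\dot u\|_{15/8}\le C\|\rho^\sharp\|_{15}^{1/2}\sqrt U .
$$
Hence (2.2) gives $\|\nabla w\|_5\le C\Lambda K$. Finally,
$$
\|\nabla H\|_6\le C\big(\|\dot H\|+\|H\|_{10/3}\|\nabla u\|_5\big)\le C\Lambda K .
$$
This proves (4.6). Interpolating between $L^2$ and $L^5$ gives
$$
\|f\|_3\le C\Lambda K^{5/9},\quad \|f\|_4^4\le C\Lambda^4K^{10/3},\quad \|Q\|_{6/5}\le C\|f\|\|f\|_3\le C\Lambda^2K^{5/9}. \tag{4.7}
$$

**Step 2: the temperature equation at fixed time.** Testing with $\dot\theta$ gives $V\le C\Lambda^2K(\|\nabla\dot\theta\|+\|\dot\theta\|_6)$. By (4.5) and (4.1),
$$
\int_0^t\|\rho\dot\theta\|^2\le2M\int_0^tV+2\int_0^t\delta^2\le C\Lambda^4Z^{1/2}. \tag{4.8}
$$
Testing with $\theta$ gives
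$$
\|\nabla\theta\|^2\le C\big(X^{1/2}V^{1/2}+\|Q\|_{6/5}\|\theta\|_6\big)\le C\big(\Lambda Z^{1/2}+\Lambda^2Y^{7/9}\big). \tag{4.9}
$$

**Step 3: closing the estimates.** By (4.5) and (4.7), $\int_0^t\|f\|_4^4\le C\Lambda^6Y^{2/3}$. The last term of (4.3) has integral at most $C\Lambda^6$. Integrating (4.3) and using (4.8) and (4.9), we get
$$
Y\le C\big(\Lambda^4Z^{1/2}+\Lambda^6Y^{2/3}+\Lambda^2Y^{7/9}\big).
$$
By Young's inequality,
$$
Y\le C\big(\Lambda^4Z^{1/2}+\Lambda^{18}\big).
$$
Integrating (4.4) and using (2.3) and (4.7), we get
$$
Z\le C\big(\Lambda^4+\Lambda^2Y^{14/9}\big)\le C\big(\Lambda^{74/9}Z^{7/9}+\Lambda^{30}\big).
$$
Therefore $Z\le C\Lambda^{37}$ and $Y\le C\Lambda^{23}$.

Finally, (4.2) and $\|\theta\|_\infty\le C(\|\theta\|_6+\|\nabla\theta\|_6)$ show that $B(t)\le C(\Lambda^2+Y+Z)$. ∎

## 5. Proof of Theorem 1

### 5.1 Admissible cutoffs

**Lemma 9.** *There is a constant $C_0$, depending only on $T$, with the following property. If $q\ge60$, $M\ge M_0$ and*
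$$
C_0\,B(t)^7M^{60}(2N_q/M)^q\le1, \tag{5.1}
$$
*then $M$ is admissible at $t$.*

*Proof.* For $p\in\{3,6,30\}$, the continuity equation gives
$$
\frac d{dt}\int(\rho^\sharp)^p\le p\int_{\{\rho>M\}}\rho^p|\operatorname{div}u| .
$$
On $\{\rho>M\}$ we have $\rho\le2(\rho-k)$. Since $\rho^\sharp(0)=0$, the Cauchy–Schwarz inequality yields
$$
\sup_{[0,t]}\|\rho^\sharp\|_p^{2p}\le C_0B(t)\iint_{\{\rho>M\}}\rho^{2p}\le C_0B(t)M^{60}(2N_q/M)^q\le B(t)^{-6}.
$$
This implies the three required bounds. ∎

We now prove the following statement in each of the two cases.

> **(∗)** There is a single $M$ that is admissible at every $t<T$, and for which $\Lambda$ stays bounded as $t\to T$.

### 5.2 Case (a)

Put $\sigma=1-2/s-3/r$, so that $0<\sigma\le1$ and $\sigma q\ge2000$. Let $M$ be admissible at $t$.

A direct use of Gronwall's inequality in (3.2) would lose an exponential in $M$. We avoid this with the Nash-type inequality
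$$
A\le CM^{1/3}\mathcal D^{2/3}\qquad\text{on }[0,t]. \tag{5.2}
$$
To prove it, apply Hölder's inequality separately to $\rho^\flat E^2$ and $\rho^\sharp E^2$, and use Lemma 4:
$$
X\le\Big(\int\rho E\Big)^{4/5}\big(M\|E\|_6^6\big)^{1/5}+\Big(\int\rho E\Big)^{3/4}\big(\|\rho^\sharp\|_6\|E\|_6^5\big)^{1/4}
\le C\big(M^{1/5}\mathcal D^{3/5}+\mathcal D^{5/8}\big).
$$
Next, $a(u,u)\ge0$ and $a(w,u)=-\int\rho\dot u\cdot u$ imply
$$
a(w,w)\le2a(w,u)+a(v,v)\le C\big(U^{1/2}+MX+1\big).
$$
Also $\|\nabla H\|^2\le\|H\|\|\Delta H\|\le C\mathcal D^{1/2}$. These three bounds prove (5.2).

Since $\frac1{\beta+1}=\frac1s+\frac\sigma2$, Young's inequality gives
$$
g\le g_0+CM^{2/\sigma},
$$
where $g_0=\|u\|_{r,w}^s$ if $s<\infty$, and $g_0=0$ if $s=\infty$. By (5.2),
$$
CM^{2/\sigma}A\le\tfrac14\mathcal D+CM^{1+6/\sigma}.
$$
So (3.2) becomes
$$
A'+\tfrac14\mathcal D\le C\big(g_0A+M^{7/\sigma}+\delta^2\big).
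$$
As $g_0\in L^1(0,T)$, Gronwall's inequality and (4.1) give
$$
\Lambda\le CM^{7/\sigma}. \tag{5.3}
$$

Given $t$, choose $M=C_*B(t)^{7/(q-60)}$. For a large $C_*$ independent of $t$, Lemma 9 shows that $M$ is admissible at $t$. Proposition 8 and (5.3) give
$$
B(t)\le CM^{259/\sigma}\le CB(t)^{1813/(\sigma(q-60))}\le CB(t)^{1813/1940}.
$$
Hence $B_\infty=\sup_{t<T}B(t)$ is finite. The choice $M=C_*B_\infty^{7/(q-60)}$, together with (5.3), proves (∗).

### 5.3 Case (b)

There are $K_0\geq1$ and arbitrarily large $q$ with $N_q\le K_0q^{1/\beta}$. For such $q$, take $M=6K_0q^{1/\beta}$. If $B(t)\le e^{q/7}$, the left side of (5.1) is at most $C_0M^{60}(e/3)^q$. Thus, for large $q$, the cutoff $M$ is admissible at every $t$ with $B(t)\le e^{q/7}$.

Let $t_0<T$. On $[0,t_0]$, the quantities $\sup A$ and $\int\mathcal D$ are bounded uniformly in $M\ge1$. Apply Gronwall's inequality to (3.2) on $[t_0,t]$. Whenever $M$ is admissible at $t$, we get
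$$
\Lambda\le C(t_0)\,M\exp\Big(C_3\,q\int_{t_0}^T\big(\|u\|_{r,w}^{\beta+1}+\|H\|_r^{\beta+1}\big)\Big), \tag{5.4}
$$
where $C_3$ is independent of $t_0$ and $q$.

By Lemma 5, we can fix $t_0$ so that $37C_3$ times the integral is at most $1/8$. Proposition 8 then gives
$$
B(t)\le e^{q/7}\quad\Longrightarrow\quad B(t)\le C(t_0)\,q^{37}e^{q/8}.
$$
Fix $q$ in our sequence so large that both $B(0)$ and the last bound are less than $\frac12e^{q/7}$. By continuity, $B<e^{q/7}$ on $[0,T)$. Together with (5.4), this proves (∗).

### 5.4 The density is bounded

Fix $M$ as in (∗). By Proposition 8, $B$, $Y$ and $Z$ are bounded up to time $T$. In particular, $u\in L^\infty(0,T;L^6)$. By Theorem HL with $(s,r)=(4,6)$, it remains to bound $\rho$.

Write $\mathcal Lu=\nabla P+F$, with $F=\rho\dot u-\operatorname{div}\mathbb T$. By (2.2),
$$
\|F\|_4\le\|\rho\dot u\|+(M+\|\rho^\sharp\|_{12})\|\dot u\|_6+C\|H\|_{12}\|\nabla H\|_6 .
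$$
Thus $F\in L^2(0,T;L^4)$.

*The whole space.* The effective flux $G=(2\mu+\lambda)\operatorname{div}u-P$ solves $\Delta G=\operatorname{div}F$. Hence $\|G\|_\infty\le C(\|G\|+\|F\|_4)$, which is in $L^2(0,T)$. Since $P\ge0$,
$$
(2\mu+\lambda)\dot\rho\le\rho\|G\|_\infty .
$$
So $\rho$ is bounded.

*Bounded domains.* By (4.1) and (4.6),
$$
\|\Delta\theta\|_{15/8}\le C\big(\|\rho\|_{15}^{1/2}V^{1/2}+\|f\|_5^2\big)\le C .
$$
Thus $\theta$ is bounded in $W^{1,5}$. Put $p=\min(p_0,4)$ and $y=3+\|\nabla\rho\|_p$. Then
$$
\|\rho\|_\infty+\|\nabla P\|_p\le Cy,\qquad \|\nabla^2u\|_p\le C(y+\|F\|_4).
$$
The logarithmic Lamé estimate [HL, Lemma 2.3] states that, for $3<p<\infty$,
$$
\|\nabla\mathcal L^{-1}\nabla P\|_\infty\le C\big(1+\|P\|+\|P\|_\infty\log(e+\|\nabla P\|_p)\big).
$$
Therefore $\|\nabla u\|_\infty\le C(1+\|\rho\|_\infty\log y+\|F\|_4)$. Differentiating the continuity equation in $x$ now gives
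$$
y'\le C\big(\|\nabla u\|_\infty\,y+\|\rho\|_\infty\|\nabla^2u\|_p\big)\le C\big(1+\|\rho\|_\infty+\|F\|_4\big)\,y\log y .
$$
By (1.3), $y$ is bounded, and hence so is $\rho$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

The function $\bar\rho$ is nondecreasing. It is locally absolutely continuous, because $\operatorname{div}u\in L^1_tL^\infty$ locally in time.

Apply Proposition 6 with $M=\bar\rho(t)$. Then $\rho^\sharp=0$, $\delta=0$ and $\beta=s-1$. The hypothesis gives $g\in L^1(0,T)$, so
$$
\sup_{t<T}A+\int_0^T\mathcal D\le C. \tag{6.1}
$$
If $\bar\rho$ is bounded, then $u\in L^\infty(0,T;L^6)$ by (3.1), and Theorem HL applies.

Suppose instead that $\bar\rho$ is unbounded. For large $m$, let $t_0<t_1$ be the first times at which $\bar\rho$ equals $m/2$ and $m$. Put $\tau=t_1-t_0$. Then
$$
m^5\tau\le32\int_{t_0}^T\bar\rho^{\,5}\longrightarrow0\qquad(m\to\infty). \tag{6.2}
$$
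On $[t_0,t_1]$, (3.1), (6.1) and $\|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6$ give
$$
\|f\|+\|u\|_6\le Cm^{1/2},\qquad \|\nabla u\|_6\le Cm\mathcal D^{1/2},\qquad \|u\|_\infty\le Cm^{3/4}\mathcal D^{1/4}. \tag{6.3}
$$

Let $\Gamma=e^{-|x|/\ell}/(4\pi|x|)$ be the kernel of $(\ell^{-2}-\Delta)^{-1}$. Put
$$
G_0=(2\mu+\lambda)\operatorname{div}w,\qquad \psi=-\partial_j\Gamma*(\rho u_j).
$$
We have $\Delta G_0=\operatorname{div}(\rho\dot u)$ and $\rho\dot u=(\rho u)_t+\operatorname{div}(\rho u\otimes u)$. It follows that
$$
G_0=\ell^{-2}\Gamma*G_0+\dot\psi+\mathcal C,\qquad
\mathcal C(x)=\int\partial_i\partial_j\Gamma(x-y)\,\big(u_i(x)-u_i(y)\big)(\rho u_j)(y)\,dy .
$$
By scaling,
$$
\|\ell^{-2}\Gamma\|=C\ell^{-3/2},\qquad \|\nabla\Gamma\|_{6/5}=C\ell^{1/2},\qquad \int|x|^{1/2}|\nabla^2\Gamma|=C\ell^{1/2}.
$$
Take $\ell=\epsilon^2m^{-3}$. Then (6.3) and Morrey's inequality $|u(x)-u(y)|\le C\|\nabla u\|_6|x-y|^{1/2}$ give
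$$
\|\psi\|_\infty\le C\epsilon,\qquad \|\ell^{-2}\Gamma*G_0\|_\infty\le C\epsilon^{-3}m^5,\qquad \|\mathcal C\|_\infty\le C\epsilon\,m^{5/4}\mathcal D^{3/4}.
$$
Since $P\ge0$, we also have
$$
(2\mu+\lambda)\operatorname{div}v=P-\Delta^{-1}\operatorname{div}\operatorname{div}\mathbb T\ge-C\|\mathbb T\|_{W^{1,4}}\ge-C\mathcal D^{1/2}.
$$

Integrate $(\log\rho)^{\displaystyle\cdot}=-\operatorname{div}v-\operatorname{div}w$ from $t_0$ to $t_1$ along trajectories with positive density. Since $\|\rho\|_\infty$ doubles over this interval, (6.1) gives
$$
(2\mu+\lambda)\log2\le C\big(\epsilon+\epsilon^{-3}m^5\tau+\epsilon(m^5\tau)^{1/4}+\tau^{1/2}\big).
$$
Here $C$ is independent of $\epsilon$ and $m$. Fix $\epsilon$ small and let $m\to\infty$. This contradicts (6.2). ∎

## 7. Proof of Theorem 3

We test the momentum equation with $|u|^2u$, a device used in [H, SWZ].

**Coercivity for $\lambda\le8\mu$.** Write
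$$
(\mathcal Lu)_j=\mu\,\partial_i\partial_iu_j+\tfrac45\mu\,\partial_i\partial_ju_i+\xi\,\partial_j\operatorname{div}u,\qquad
\xi=\lambda+\tfrac\mu5\in\big[-\tfrac7{15}\mu,\ \tfrac{41}5\mu\big],
$$
and integrate the outer derivative of each term by parts. At a point where $u\ne0$, rotate coordinates so that $u=|u|e_1$, and put $d_{ij}=\partial_iu_j$. The integrand of $-\int\mathcal Lu\cdot|u|^2u$ becomes $|u|^2$ times
$$
\sum_{i,j}\mu\big(d_{ij}+\tfrac45d_{ji}\big)d_{ij}(1+2\delta_{j1})+\xi\operatorname{tr}d\,(\operatorname{tr}d+2d_{11}),
$$
where $\delta_{j1}$ is the Kronecker symbol.

The off-diagonal pairs contribute the forms $\mu(3x^2+\frac{16}5xy+y^2)$ and $\mu(x^2+\frac85xy+y^2)$. Both are positive definite.

With $\alpha=\frac95\mu$, $x=d_{11}$ and $y=d_{22}+d_{33}$, the diagonal entries contribute
$$
3(\alpha+\xi)x^2+4\xi xy+\big(\xi+\tfrac\alpha2\big)y^2+\tfrac\alpha2(d_{22}-d_{33})^2 .
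$$
Since $\alpha+\xi>0$, this is positive definite when $2\xi^2<9\alpha\xi+3\alpha^2$. That inequality holds at both endpoints of the range of $\xi$, and hence throughout the range by convexity.

Consequently,
$$
\frac d{dt}\int\rho|u|^4+c\int|u|^2|\nabla u|^2\le C\|Pu\|^2 .
$$

**The energy estimate.** Since $H=0$, testing $\rho\dot E=\operatorname{div}j$ with $E$ gives
$$
X'+c\|\nabla E\|^2\le C\int|u|^2|\nabla u|^2+C\|Pu\|^2 .
$$
For large $C_4$, the quantity $W=1+X+C_4\int\rho|u|^4$ therefore satisfies
$$
W'+c\|\nabla E\|^2\le C\|Pu\|^2. \tag{7.1}
$$

Let $\phi=\rho^{1-1/s}\min\{|u|,\sqrt\theta\}$. Since $\theta^2|u|^2\le CE^2\min\{|u|^2,\theta\}$, we have $P^2|u|^2\le C\phi^2\rho^{2/s}E^2$. For $r<\infty$, Hölder's inequality gives
$$
\|Pu\|^2\le CX^{2/s}\Big(\int\phi^{2r/3}E^2\Big)^{3/r}\le C\|\phi\|_{r,w}^2X^{2/s}(1+\|\nabla E\|)^{6/r}.
$$
The last step uses the Lorentz-space inequalities $\|\zeta E\|\le C\|\zeta\|_{3,w}\|E\|_{L^{6,2}}$ and $\|E\|_{L^{6,2}}\le C(\|E\|_6+\|\nabla E\|)$, together with (2.3). For $r=\infty$, the final bound is immediate.

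By Young's inequality, (7.1) becomes
$$
W'+\tfrac c2\|\nabla E\|^2\le C\big(1+\|\phi\|_{r,w}^s\big)W .
$$
Hence $E\in L^2(0,T;L^6)$, and so $u\in L^4(0,T;L^{12})$. Since $\frac24+\frac3{12}+\frac{2000}{8000}=1$, Theorem 1(a) applies. ∎
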